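\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Non-reversible random Markov generators]{Extreme eigenvalues of non-reversible random Markov generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generator of a Markov chain on $n$ states whose jump rates are independent and identically distributed. Bordenave, Caputo and Chafa\"i bounded its spectral gap from below. Assuming only a finite variance, we show that their bound is sharp, that the gap has Gumbel fluctuations, and that the eigenvalues at the edge have Poisson statistics. Unlike in the reversible case, these eigenvalues follow the diagonal entries with no shift on the scale of the fluctuations. For non-lattice rates, the first $n^{1/4+o(1)}$ eigenvalues are real, and the first non-real ones form a second Poisson process. We also show that the spectrum has no outliers, and we locate the gap of the directed Erd\H{o}s--R\'enyi graph down to the connectivity threshold.
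\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large matrix with independent centered entries fill a disc, and the extreme ones lie at its boundary \cite{BCG}. The generator of a Markov chain behaves differently, because each diagonal entry is determined by the rest of its row. This paper describes the edge of the spectrum of such a generator when the jump rates are independent.

\begin{definition}
The \emph{Laplacian} of a real $n\times n$ matrix $X$ is $L:=D-X$, where $D$ is the diagonal matrix of row sums of $X$. The \emph{nontrivial eigenvalues} $\lambda_1,\dots,\lambda_{n-1}$ of $L$ are the roots of the polynomial
\[ \chi(z):=z^{-1}\det(z-L), \]
ordered by increasing real part. We call $\Re\lambda_1$ the \emph{spectral gap}.
\end{definition}

If $X$ is nonnegative, then $-L$ generates the chain that jumps from $i$ to $j$ at rate $X_{ij}$, and the gap is its asymptotic rate of relaxation. The diagonal of $X$ has no effect on $L$. The diagonal entries of $L$ are the \emph{exit rates} $R_i:=\sum_{j\ne i}X_{ij}$, and we write $R_{(1)}\le\dots\le R_{(n)}$ for their order statistics.

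We say that $X$ has \emph{standard rates} if its entries are independent and identically distributed (iid) copies of a fixed nonnegative random variable with mean $m$ and variance $\sigma^2\in(0,\infty)$. The chain is then typically not reversible, and $L$ is not normal. Such generators serve as models of generic master equations \cite{Timm,TYL}. For a related sparse ensemble, Nakerst, Denisov and Haque \cite{NDH} predicted from numerics and extreme value theory that the gap is governed by the smallest exit rate.

The main rigorous results are due to Bordenave, Caputo and Chafa\"i \cite{BCC}. They proved that the empirical distribution of the numbers $(nm-\lambda_j)/(\sigma\sqrt n)$ converges in probability to a measure whose support is
\begin{equation}\label{eq:Sigma}
\Sigma:=\Big\{z\in\C:\int_\R\frac{\phi(t)}{|z-t|^2}\,dt\ge1\Big\},
\end{equation}
where $\phi$ is the standard normal density. Under a fourth moment assumption they also proved
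\begin{equation}\label{eq:BCC}
\Re\lambda_1\ge nm-(1+o(1))\sigma\sqrt{2n\log n},\qquad \max_j|\Im\lambda_j|\le(2+o(1))\sigma\sqrt n,
\end{equation}
and they gave related bounds for sparse graphs whose mean degree is much larger than $\log n$. Their perturbation argument has precision of order $\sigma\sqrt n$, which exceeds the spacing of the smallest exit rates. It gives no matching upper bound on the gap. To our knowledge, the sharp form of \eqref{eq:BCC} and the law of the gap have remained open.

More is known when $X$ is symmetric. The first-order asymptotics go back to \cite{BDJ}. Campbell, Luh and O'Rourke proved Gumbel and Poisson limits, first for Gaussian entries \cite{CLO1} and recently for sub-Gaussian entries \cite{CLO2}. Their key idea is to decouple the diagonal from the rest of the matrix and then pair each extreme eigenvalue with a single diagonal entry. Our goal is to carry this idea over to the non-reversible problem.

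Set $\xi:=(X_{12}-m)/\sigma$ and
\[ \Lambda_n(x):=\sup_{\theta\ge0}\big\{\theta x\sqrt n-n\log\E e^{-\theta\xi}\big\},\qquad x\ge0. \]
Define
\[ a_n:=\sqrt{2\log n},\qquad b_n:=a_n-\frac{\log\log n+\log(4\pi)}{2a_n}, \]
and let $\beta_n>0$ solve $\Lambda_n(\beta_n)=\log\big(n/(\sqrt{2\pi}\,a_n)\big)$. Lemma \ref{lem:local} shows that $\beta_n=(1+o(1))a_n$. We begin with the gap.

\begin{theorem}[Spectral gap]\label{thm:gap}
Let $X$ have standard rates. Then $\lambda_1$ is real with probability tending to one, and
\[ a_n\Big(\frac{nm-\lambda_1}{\sigma\sqrt n}-\beta_n\Big) \]
converges in distribution to the standard Gumbel law, whose distribution function is $\exp(-e^{-x})$. If $\E[X_{12}^2\log(1+X_{12})]<\infty$, then $\beta_n$ can be replaced by $b_n$.
\end{theorem}

In particular, the first bound in \eqref{eq:BCC} is sharp. The sequence $b_n$ is the classical centering for the maximum of $n$ standard normal variables, whereas the symmetric model requires $b_n+1/a_n$ \cite{CLO1}. Heuristically, that shift comes from the second-order term $\sum_k(X_{ik}-m)(X_{ki}-m)/(R_k-R_i)$, which is negligible when $X_{ik}$ and $X_{ki}$ are independent.

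Theorem \ref{thm:gap} is a consequence of a much finer comparison. Let $\mathcal P$ be the Poisson point process on $\R$ with intensity $e^{-x}dx$.

\begin{theorem}[$k$ smallest eigenvalues]\label{thm:main}
Let $X$ have standard rates, and fix $k\ge1$. With probability tending to one, $\lambda_1,\dots,\lambda_k$ are real and simple. Moreover,
\[ \lambda_j-R_{(j)}\longrightarrow m\quad\text{in probability},\qquad 1\le j\le k, \]
and the variables $a_n\big((nm-\lambda_j)/(\sigma\sqrt n)-\beta_n\big)$, $1\le j\le k$, converge jointly in distribution to the $k$ largest points of $\mathcal P$.
\end{theorem}

Since $k$ is arbitrary, we obtain the following.

\begin{corollary}[Poisson statistics]
For standard rates, the point process formed by $a_n\big((nm-\lambda_j)/(\sigma\sqrt n)-\beta_n\big)$, $1\le j<n$, converges in distribution in the vague topology to $\mathcal P$.
\end{corollary}

Non-real eigenvalues correspond to oscillating modes and have no counterpart in the reversible model. They first appear on a different scale. Let $\xi'$ be an independent copy of $\xi$, and define
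\[ \alpha_n:=\sqrt{6\log n},\qquad c_*:=4\,\E\sqrt{\xi_+}\ \E\sqrt{\xi_-}. \]
Let $\gamma_n>0$ solve $2\Lambda_n(\gamma_n)=\log\big(c_*n^{3/2}/(2\pi\alpha_n)\big)$, so that $\gamma_n=(1+o(1))\sqrt{\frac32\log n}$. Define a probability measure on $(0,\infty)$ by
\[ \mu_*(A):=\frac1{c_*}\E\int_{\{u\,:\,u^2+\xi\xi'<0\}}\one_A\big(\sqrt{-u^2-\xi\xi'}\big)\,du. \]

\begin{theorem}[First non-real eigenvalues]\label{thm:osc}
Let $X$ have standard rates whose law is not supported on an arithmetic progression. Then the points
\[ \Big(\alpha_n\Big(\frac{nm-\Re\lambda_j}{\sigma\sqrt n}-\gamma_n\Big),\ \frac{\Im\lambda_j}{\sigma}\Big),\qquad \Im\lambda_j>0, \]
converge in distribution, vaguely on $(-\infty,\infty]\times[0,\infty]$, to the Poisson point process with intensity $e^{-x}dx\otimes\mu_*$. In particular, the real part of the first non-real eigenvalue has Gumbel fluctuations. Its index is $n^{1/4+o(1)}$ in probability.
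\end{theorem}

Our next result gives the sharp form of the second bound in \eqref{eq:BCC}. Let $y_*\approx0.752$ be the positive solution of $\int\phi(t)(t^2+y^2)^{-1}dt=1$.

\begin{theorem}[No outliers]\label{thm:support}
Let $X$ have standard rates. Then, in probability,
\[ \max_j\dist\Big(\frac{nm-\lambda_j}{\sigma\sqrt n},\Sigma\Big)\to0\qquad\text{and}\qquad\max_j\frac{|\Im\lambda_j|}{\sigma\sqrt n}\to y_*. \]
\end{theorem}

Finally, we consider the directed Erd\H{o}s--R\'enyi graph. Here the $X_{ij}$ are iid Bernoulli variables with parameter $p=p_n$, and the $R_i$ are the out-degrees.

\begin{theorem}[Directed Erd\H{o}s--R\'enyi graphs]\label{thm:ER}
Suppose that $(\log n)/n\le p\le1/2$, and fix $k\ge1$ and $\eps>0$. With probability tending to one,
\[ |\lambda_j-R_{(j)}|\le n^\eps\sqrt p,\qquad 1\le j\le k. \]
\end{theorem}

Thus, whenever $(\log n)/n\le p\le n^{-c}$ for some $c>0$, the gap equals the minimum out-degree up to an error that tends to zero.

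\section{Overview and main reduction}

\subsection{Notation}
Asymptotic notation refers to $n\to\infty$. The constants $C,c>0$ may depend on the law of the standard rates and on fixed parameters. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one. We write $[n]=\{1,\dots,n\}$, $\one$ for the all-ones vector, and $\Pi:=I-\one\one^{\mathrm T}/n$. For $T\subset[n]$, $A_{TT}$ is the corresponding principal submatrix of $A$.

\subsection{Reduction to the diagonal}
In this subsection and the next, the $n^2$ entries of $X$ are iid and real. Define
\[ r_i:=\sum_{j=1}^nX_{ij},\qquad Y_{ij}:=X_{ij}-\frac{r_i}n,\qquad v_i:=\frac1{n-1}\sum_{j=1}^nY_{ij}^2 . \]
Note that $\E v_i=\sigma^2$. The \emph{environment} is the list of the $n$ multisets $\{X_{i1},\dots,X_{in}\}$. It determines all the $r_i$ and $v_i$. We write $\P_*$ and $\E_*$ for probability and expectation given the environment.

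Under $\P_*$, the rows $Y_i$ of $Y$ are independent, and each is a uniformly random permutation of a vector with sum zero. Hence
\begin{equation}\label{eq:cov}
\E_*Y_i=0,\qquad \E_*Y_i^{\mathrm T}Y_i=v_i\Pi .
\end{equation}
Let $q(z):=\prod_i(z-r_i)$ and $w_i:=(z-r_i)^{-1}$. Let $w$ be the column vector and $W$ the diagonal matrix with entries $w_i$.

\begin{lemma}\label{lem:border}
If $q(z)\neq0$, then
\[ \frac{n\chi(z)}{q(z)}=-\det\begin{pmatrix}I+WY&w\\ \one^{\mathrm T}&0\end{pmatrix}. \]
\end{lemma}

\begin{proof}
Since $(z-L)\one=z\one$, we have $\operatorname{adj}(z-L)\one=\chi(z)\one$. Therefore
\[ n\chi(z)=\one^{\mathrm T}\operatorname{adj}(z-L)\one=-\det\begin{pmatrix}z-D+X&\one\\ \one^{\mathrm T}&0\end{pmatrix}. \]
Subtract $r_i/n$ times the last row from row $i$, which replaces $X$ by $Y$. Then multiply row $i$ by $w_i$.
\end{proof}

\subsection{Overview}
For $T\subset[n]$, define
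\[ s_T(z):=\sum_{i\in T}w_i,\qquad \tau_T(z):=\sum_{i\in T}v_i|w_i|^2,\qquad f_T(z):=\det\big(I+(WY)_{TT}\big), \]
with $f_\emptyset=1$. We omit the subscript when $T=[n]$, so that $s=q'/q$. We also set
\[ \nu(z)^2:=\sum_i|w_i|^2,\qquad F(z):=\frac{n\chi(z)}{q'(z)}. \]
All our results rest on the following bound, which holds for every $n$ and every environment.

\begin{theorem}[Concentration]\label{thm:key}
Let $T\subset[n]$. If $q(z)q'(z)\ne0$ and $\tau(z)<1$, then
\begin{equation}\label{eq:key}
\E_*|F(z)-f_T(z)|^2\le\frac{1}{(1-\tau)^3}\Big(2\tau_{T^c}+\frac{4\tau\nu^2}{|s|^2}\Big).
\end{equation}
If $\tau_T(z)<1$, then $\E_*|f_T(z)-1|^2\le\tau_T/(1-\tau_T)$.
\end{theorem}

Our scheme is that of \cite{CLO1}. There, following \cite{HL}, the direction $\one$ is removed and the diagonal is made independent of the rest by Gaussian invariance. The Stieltjes transforms of the matrix and of its diagonal are then compared near the extreme diagonal entries. Here \eqref{eq:cov} and Lemma \ref{lem:border} replace Gaussian invariance. We compare characteristic polynomials rather than their logarithmic derivatives, and Rouch\'e's theorem pairs the eigenvalues with the $r_i$.

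Two further ideas come from earlier work. The proof of Theorem \ref{thm:key} uses orthogonality of minors, and Section \ref{sec:support} uses traces to exclude zeros. Both devices are taken from Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}; see also \cite{BZ,Coste}. The appearance of $q'$ reflects the classical fact that $q'/n$ is the characteristic polynomial of the compression of $D$ to $\one^\perp$ \cite{Per}.

\subsection{Outline}
Section \ref{sec:tools} collects tools, and Section \ref{sec:conc} proves Theorem \ref{thm:key}. Section \ref{sec:count} turns that theorem into eigenvalue counts. Sections \ref{sec:main}, \ref{sec:ER} and \ref{sec:support} prove the main results. Appendix \ref{app} treats the smallest row sums.

\section{Tools}\label{sec:tools}

\subsection{Determinants and analytic functions}

\begin{lemma}\label{lem:det}
Let $S\subset[n]$ have $k$ elements, and let $Y_S$ be the $k\times n$ matrix with rows $Y_i$, $i\in S$. If $U$ is a deterministic complex $n\times k$ matrix with columns $u_1,\dots,u_k$, then
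\[ \E_*|\det(Y_SU)|^2\le k!\prod_{i\in S}v_i\prod_{l=1}^k\|u_l\|_2^2 . \]
\end{lemma}

\begin{proof}
Expand the determinant and its conjugate over permutations. By independence of the rows and \eqref{eq:cov}, the left side equals $k!\,\det(U^*\Pi U)\prod_{i\in S}v_i$. Hadamard's inequality completes the proof.
\end{proof}

If $G$ is analytic on a disc $\mathbb D$ of radius $\rho$, and $\mathbb D'$ is the concentric disc of half the radius, then the mean value inequality gives
\begin{equation}\label{eq:mv}
\sup_{\mathbb D'}|G|^2\le C\rho^{-2}\int_{\mathbb D}|G|^2\,dA .
\end{equation}

\subsection{Lower tails of the row sums}
For nonnegative rates we have the standard bound
\begin{equation}\label{eq:chernoff}
\P(r_1\le nm-t)\le\exp\big(-t^2/(2n\E X_{12}^2)\big),\qquad t\ge0 .
\end{equation}
For standard rates with $\sigma=1$, define
\[ \phi_n(t):=(2\pi n)^{-1/2}\exp\big(-\Lambda_n((nm-t)/\sqrt n)\big),\qquad t\le nm . \]
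This function is nondecreasing and log-concave.

\begin{lemma}\label{lem:local}
Let $X$ have standard rates with $\sigma=1$. Let $Z$ be a sum of $n$, $n-1$ or $n-2$ independent rates.
\begin{enumerate}
\item Uniformly for $0<x\le2\log n$, we have $\Lambda_n'(x)=(1+o(1))x$ and $\Lambda_n(x)=(1+o(1))x^2/2$. If $\E[X_{12}^2\log(1+X_{12})]<\infty$, then $\Lambda_n(x)=x^2/2+o(1)$ uniformly for $x\le2\sqrt{\log n}$.
\item Let $\ell>0$ be the span of the law if it is lattice, and any fixed number otherwise. Uniformly for $nm-\sqrt n\log n\le t\le nm$,
\[ \P(t\le Z<t+\ell)=(1+o(1))\,\ell\,\phi_n(t). \]
\item For all $t\le nm$,
\[ \P(t\le Z\le t+1)+\E\big[v_1\one_{\{t\le r_1\le t+1\}}\big]\le C\phi_n(t)+n^{-10}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\xi\ge-m$, the function $\psi(\theta):=\log\E e^{-\theta\xi}$ is $C^2$ on $[0,\infty)$, with $\psi(0)=\psi'(0)=0$ and $\psi''(0)=1$. The maximizer in $\Lambda_n(x)$ solves $\psi'(\theta)=x/\sqrt n$. Thus $\theta=(1+o(1))x/\sqrt n$ and $\Lambda_n'(x)=\theta\sqrt n$. Next,
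\[ |\psi(\theta)-\theta^2/2|\le C\theta^2\,\E[\xi^2\min(\theta|\xi|,1)] \]
for small $\theta$. For $\theta\le1/2$ we have $\min(\theta|\xi|,1)\log(1/\theta)\le C\log(e+|\xi|)$. Under the logarithmic moment condition, dominated convergence therefore gives $\psi(\theta)=\theta^2/2+o(\theta^2/\log(1/\theta))$. This proves (1).

For (2), tilt each summand by $e^{-\theta\xi-\psi(\theta)}$, where $\theta\to0$ is the maximizer for $x=(nm-t)/\sqrt n$. Under the tilted law $\P_\theta$, the mean of $Z$ is $t+O(1)$, and
\[ \P(t\le Z<t+\ell)=(1+o(1))e^{-\Lambda_n(x)}\,\P_\theta(t\le Z<t+\ell). \]
As $\theta\to0$, the characteristic function of one tilted summand converges uniformly to the untilted one. The squares of the tilted summands are uniformly integrable, so the centered characteristic function is $1-(1+o(1))u^2/2$ as $(\theta,u)\to0$. With these two facts, the Fourier proofs of the local limit theorems of Gnedenko and Stone \cite[Section 3.5]{Dur} apply unchanged. They give $\P_\theta(t\le Z<t+\ell)=(1+o(1))\ell/\sqrt{2\pi n}$.

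The first term in (3) is bounded by (2) and \eqref{eq:chernoff}, even with $n^{-11}$ in place of $n^{-10}$. Since $v_1\le\sum_jX_{1j}^2/(n-1)$, the second term is at most $2\E[X_{11}^2\one_{\{t\le r_1\le t+1\}}]$. Condition on $X_{11}\ge0$, and use the bound on the first term together with the monotonicity of $\phi_n$.
\end{proof}

\section{Concentration of the characteristic polynomial}\label{sec:conc}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Write $w^S:=\prod_{i\in S}w_i$ and $t^S:=\prod_{i\in S}v_i|w_i|^2$. Row $i$ of the matrix in Lemma \ref{lem:border} is $(e_i^{\mathrm T},w_i)+w_i(Y_i,0)$. Expand the determinant by multilinearity, and let $S$ be the set of rows in which the second summand is chosen. Taking the Schur complement of the identity block indexed by $S^c$, we obtain
\[ \frac{n\chi}{q}=\sum_{S\subset[n]}w^S\det\begin{pmatrix}Y_{SS}&Y_{SS^c}w_{S^c}\\ \one^{\mathrm T}&s_{S^c}\end{pmatrix}=\sum_{S\subset[n]}w^S\det\begin{pmatrix}Y_{SS}&Y_Sw\\ \one^{\mathrm T}&s\end{pmatrix}. \]
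In the second step we added $w_j$ times column $j$ to the last column, for each $j\in S$.

Expand along the last row. The term indexed by $S$ becomes $s\,w^S\det Y_{SS}+g_S$. Here $g_S$ is a sum of $|S|$ terms $\pm w^S\det(Y_SU)$, in each of which the columns of $U$ are $w$ and $|S|-1$ coordinate vectors. Since $f_T=\sum_{S\subset T}w^S\det Y_{SS}$, we conclude that
\[ F-f_T=\sum_{S\not\subset T}w^S\det Y_{SS}+\frac1s\sum_{S\neq\emptyset}g_S . \]

Each term indexed by $S$ is linear in every row $Y_i$ with $i\in S$, and does not involve the other rows. Terms with different $S$ are therefore orthogonal under $\P_*$. For $|S|=k$, Lemma \ref{lem:det} gives
\[ \E_*|w^S\det Y_{SS}|^2\le k!\,t^S,\qquad \E_*|g_S|^2\le k^2\nu^2\,k!\,t^S . \]
Moreover,
\begin{equation}\label{eq:sym}
\sum_{|S|=k,\ S\subset T}k!\,t^S\le\tau_T^k,\qquad\sum_{|S|=k,\ S\not\subset T}k!\,t^S\le k\,\tau_{T^c}\tau^{k-1}.
\end{equation}
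Sum over $k$, using $\sum k\tau^{k-1}=(1-\tau)^{-2}$ and $\sum k^2\tau^k\le2\tau(1-\tau)^{-3}$. This proves \eqref{eq:key}. The bound on $f_T-1$ follows from the first inequality in \eqref{eq:sym}.
\end{proof}

\section{Counting eigenvalues near the edge}\label{sec:count}

This section applies both to standard rates and to the Bernoulli rates of Theorem \ref{thm:ER}, for which $m=p$ and $\sigma^2=p(1-p)$. Put
\[ h:=\sigma\sqrt n\,(\log n)^{1/4},\qquad\Delta:=\sigma\sqrt n\log n,\qquad V_T:=\sum_{i\in T}v_i . \]
Given a level $E\in\R$, let
\[ J:=\{i:r_i<E+2h\},\qquad B:=[n]\setminus J . \]
We call $i$ \emph{central} if $|r_i-nm|\le2\sigma\sqrt n$.

\begin{definition}
The environment is \emph{regular at $E$} if $V_{[n]}\le n\sigma^2(\log n)^{1/4}$, $\min_ir_i\ge nm-\Delta$, at least $n/2$ indices are central, and $|J|\le n^{1/3}$.
\end{definition}

The first three conditions hold a.a.s. This follows, respectively, from Markov's inequality, from \eqref{eq:chernoff}, and from Chebyshev's inequality with the independence of the rows. For the rest of the section we fix a regular environment and take $n$ large. Set
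\[ d(z):=\min_i|z-r_i|,\qquad\rho(z):=\min(h,d(z)). \]

\begin{lemma}\label{lem:bulk}
Suppose that $\Re z\le E+h$. Then $\tau_B(z)\le(\log n)^{-1/4}$. If also $d(z)\ge\sigma/2$, then $s(z)\ne0$ and $\nu^2/|s|^2\le n^{-2/5}$, and $s(z)<0$ when $z$ is real. Finally, the event
\[ \Omega:=\Big\{\sup_{\Re z\le E}|f_B(z)-1|\le1/4\Big\} \]
satisfies $\P_*(\Omega^c)\le C(\log n)^{-1/4}$.
\end{lemma}

\begin{proof}
The first claim holds because $\tau_B\le V_{[n]}/h^2$.

Some central index belongs to $B$, and its row sum lies to the right of $z$. Hence the row sum nearest to $z$ lies in $[nm-\Delta,nm+2\sigma\sqrt n]$. It follows that $|z-r_i|\le d(z)+2\Delta$ for every central $i$, and so
\[ \frac{\max_i|w_i|}{\sum_i|w_i|}\le\frac{2(d(z)+2\Delta)}{n\,d(z)}\le\frac{C\log n}{\sqrt n}. \]
In particular, $\sum_{i\in J}|w_i|=o(\sum_i|w_i|)$. The numbers $w_i$ with $i\in B$ lie in a single quadrant of the left half-plane, so
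\begin{equation}\label{eq:quadrant}
|s_B|\ge2^{-1/2}\sum_{i\in B}|w_i| .
\end{equation}
Thus $|s|\ge\frac12\sum_i|w_i|$, and $s<0$ for real $z$. Also $\nu^2/|s|^2\le4\max_i|w_i|/\sum_i|w_i|\le n^{-2/5}$.

The function $f_B-1$ is analytic for $\Re z<E+2h$ and vanishes at infinity. Apply Cauchy's formula on the line $\Re z=E+h$, then the Cauchy--Schwarz inequality and Theorem \ref{thm:key}. This gives
\[ \E_*\sup_{\Re z\le E}|f_B-1|^2\le\frac Ch\int_\R\tau_B(E+h+iy)\,dy\le\frac{CV_{[n]}}{h^2}.\qedhere \]
\end{proof}

A \emph{contour} is a vertical line, or a circle centered on $\R$ that surrounds some $r_i$. We require that it lie in $\{\Re z\le E\}$ and that $d\ge\sigma$ on it. The inside of a line is the half-plane to its left. We say that a contour $\Gamma$ is \emph{good} if $|F-f_B|\le1/4$ on $\Gamma$, and we define
\[ e(\Gamma):=\int_\Gamma\big(\tau_J+n^{-2/5}\tau\big)\frac{|dz|}{\rho(z)}. \]

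\begin{lemma}\label{lem:contour}
Let $\Gamma$ be a contour.
\begin{enumerate}
\item If $\tau_J\le1/16$ on $\Gamma$, then for every $T\subset[n]$,
\[ \E_*\sup_\Gamma|F-f_T|^2\le C\int_\Gamma\big(\tau_{T^c}+n^{-2/5}\tau\big)\frac{|dz|}{\rho(z)}. \]
\item $\P_*(\Gamma\text{ is not good})\le Ce(\Gamma)$.
\item If $\Omega$ holds and $\Gamma$ is good, then no nontrivial eigenvalue lies on $\Gamma$. The number of nontrivial eigenvalues inside $\Gamma$ equals the number of indices $i$ with $r_i$ inside $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\Gamma$. On the disc of radius $\rho(z)/2$ around $z$, Lemma \ref{lem:bulk} applies, and each $|w_i|$ is within a factor of two of its value at $z$. Hence $\tau\le1/2$ on this disc, and $F-f_T$ is analytic there. By \eqref{eq:key} and \eqref{eq:mv}, the supremum of $|F-f_T|^2$ over the disc of half the radius has expectation at most $C(\tau_{T^c}+n^{-2/5}\tau)(z)$. As $\rho$ is $1$-Lipschitz, $\Gamma$ can be cut into arcs of length comparable to $\rho$, each contained in one of these smaller discs. Summing over the arcs proves (1).

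If $\tau_J>1/16$ somewhere on $\Gamma$, then $e(\Gamma)\ge c$ and (2) is trivial. Otherwise (2) follows from (1) with $T=B$.

In (3) we have $|F-1|\le1/2$ on $\Gamma$, and $F\to1$ at infinity. By Rouch\'e's theorem, $\chi$ and $q'$ have equally many zeros inside $\Gamma$. The zeros of $q'$ are real and interlace the $r_i$, and $s$ decreases from $+\infty$ to $-\infty$ between consecutive distinct $r_i$. So if $x$ is real and $s(x)<0$, then $q$ and $q'$ have equally many zeros in $(-\infty,x)$. By Lemma \ref{lem:bulk}, this applies at each real point of $\Gamma$.
\end{proof}

Suppose that $\rho\ge\rho_0$ on $\Gamma$. We record two bounds:
\begin{align}
e(\Gamma)&\le C\,\frac{\operatorname{length}(\Gamma)}{\rho_0}\Big(\sup_\Gamma\tau_J+n^{-2/5}\Big)&&\text{for a circle},\label{eq:circle}\\
e(\Gamma)&\le C\log n\,\big(V_J\rho_0^{-2}+n^{-2/5}\big)&&\text{for a line}.\label{eq:line}
\end{align}
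Both use $\tau\le\tau_J+1$. For \eqref{eq:line}, the part $|\Im z|\le h$ has $\int|dz|/\rho\le C\log n$. On the remaining part, $\rho=h$ and $\tau_T\le V_T/|\Im z|^2$.

The last lemma of this section locates the eigenvalues that belong to a small isolated cluster. Let $K:=\log\log n$, and define
\[ M_T:=L_{TT}+m\one\one^{\mathrm T}. \]

\begin{lemma}\label{lem:cluster}
Let $\sigma=1$ and $V_J\le n^{3/10}$. Let $i\in T\subset J$, with $|T|\le2$ and $V_T\le K^{3/2}$. Suppose that $r_i\le E-2K$, that $|r_j-r_i|\le K$ for $j\in T$, and that $|r_j-r_i|\ge n^{1/5}$ for $j\notin T$. Let $\Gamma$ be the circle with center $r_i$ and radius $2K$. Then, on $\Omega$ and outside an event of $\P_*$-probability at most
\[ CV_TK^{-2}+C(\log n)^{-1/8}, \]
exactly $|T|$ nontrivial eigenvalues lie inside $\Gamma$, and they can be matched with the eigenvalues of $M_T$ up to a uniform error $o(1)$.
\end{lemma}

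\begin{proof}
On $\Gamma$ we have $\rho\ge K$, $\tau_J\le V_TK^{-2}+Cn^{-1/10}$ and $\tau_{T^c}\le C(\log n)^{-1/4}$. Also $\E_*Y_{jl}^2\le v_j$. By Lemma \ref{lem:contour} and Markov's inequality, outside an event of the stated probability,
\[ |F-1|\le\tfrac12\ \text{ and }\ |F-f_T|\le(\log n)^{-1/16}\ \text{ on }\Gamma,\qquad\max_{j,l\in T}|Y_{jl}|\le\log n . \]

Let $q_T:=\prod_{j\in T}(z-r_j)$, and define $q_{T^c}$ in the same way. On the closed disc bounded by $\Gamma$, \eqref{eq:quadrant} gives $|s_B|\ge c\sqrt n/\log n$, while $|s_{J\setminus T}|\le n^{1/3}$. Hence $|s_{T^c}|\ge n^{2/5}$ there. The function
\[ H:=\frac{n\chi}{q_{T^c}\,s_{T^c}}=q_T\,F\,\frac{s}{s_{T^c}} \]
is therefore analytic on the disc and has the same zeros there as $\chi$. Compare it with the monic polynomial
\[ Q:=q_Tf_T=\det\big(z-(D-Y)_{TT}\big). \]
On $\Gamma$ we have $|s/s_{T^c}-1|\le n^{-2/5}$, so
\[ |H-Q|\le\eps_n:=CK^2(\log n)^{-1/16}=o(1). \]
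By the maximum principle, this bound holds on the whole disc.

Since $|f_T-1|\le3/4$ on $\Gamma$, all zeros of $Q$ lie inside $\Gamma$, and $|Q|\ge K/4$ on and outside $\Gamma$. Apply Rouch\'e's theorem on each component of $\{|Q|<2\eps_n\}$. The zeros of $H$ match those of $Q$ up to an error $O(\sqrt{\eps_n})$.

Finally, $(D-Y)_{TT}-M_T$ has entries $r_j/n-m=O(n^{-1/2}\log n)$. Both matrices have entries $O(\log n)$ after subtracting $r_iI$. Their eigenvalues therefore differ by $o(1)$.
\end{proof}

\section{Proof of Theorems \ref{thm:gap}, \ref{thm:main} and \ref{thm:osc}}\label{sec:main}

Let $X$ have standard rates. By scaling we may assume that $\sigma=1$. For $x\in\R$, put
\[ E_x:=nm-\sqrt n\,(\gamma_n+x/\alpha_n). \]
Fix $x_0\in\R$, and take $E:=E_{x_0}$. We call $\{i,j\}$ a \emph{close pair} if $i\neq j$, $|r_i-r_j|\le K$ and $\min(r_i,r_j)<E$. We call $i$ \emph{single} if $r_i<E$ and $i$ belongs to no close pair.

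\begin{proposition}\label{prop:structure}
A.a.s., the close pairs are disjoint, and the nontrivial eigenvalues with real part less than $E$ are exactly the following.
\begin{enumerate}
\item For each single $i$, there is one real, simple eigenvalue within $n^{1/5}/3$ of $r_i$.
\item For each close pair $T=\{i,j\}$, there are two eigenvalues within $3K$ of $r_i$. They match the eigenvalues of $M_T$ up to a uniform error $o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}(1), the definition of $\gamma_n$, and log-concavity, for each fixed $x$,
\begin{equation}\label{eq:levels}
n\phi_n(E_x)=n^{-1/4+o(1)},\qquad n\int_{-\infty}^{E_x+O(h)}\phi_n=n^{1/4+o(1)},\qquad n^2\int_{-\infty}^{E_x}\phi_n^2\to\frac{e^{-x}}{c_*}.
\end{equation}
Moreover, $\phi_n(t+u)\le2\phi_n(t)$ for $nm-\Delta\le t\le E$ and $|u|\le2n^{2/5}$. We claim that the following hold a.a.s.
\begin{enumerate}
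\item[(a)] $|J|+V_J\le n^{3/10}$. In particular, the environment is regular at $E$.
\item[(b)] No $r_i$ lies within $n^{1/5}$ of $E$.
\item[(c)] No member of a close pair has a third row sum within distance $n^{1/5}$.
\item[(d)] The sum of $1+V_T$ over all close pairs $T$ is at most $K^{3/2}$.
\item[(e)] We have
\[ \mathcal S:=\sum_{i:\,r_i<E}\ \sum_{j\in J:\,|r_i-r_j|>K}\frac{v_i+v_j}{(r_i-r_j)^2}\le K^{-1/2}. \]
\end{enumerate}
Each claim follows from Markov's inequality, independence of the rows, and Lemma \ref{lem:local}(3) summed over unit intervals. The expectation in (a) is $n^{1/4+o(1)}$. The expected number of violations of (b) or (c) is at most $CKn^{1/5}\cdot n\phi_n(E)=o(1)$. The expectation in (d) is at most $CK$. In (e), the terms with $|r_i-r_j|\le n^{2/5}$ have total expectation at most $C\sum_{u\ge K-2}u^{-2}\le C/K$, where $u$ runs over integers. By (a), the other terms sum to at most $2n^{3/5-4/5}$.

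Fix such an environment, and use the following contours:
\begin{itemize}
\item the line $\Re z=E$;
\item for each close pair, a circle as in Lemma \ref{lem:cluster};
\item for each single $i$, the circle $\Gamma_i$ with center $r_i$ and radius $\frac13\min(\ell_i,n^{1/5})$, where $\ell_i>K$ is the distance from $r_i$ to the nearest other row sum.
\end{itemize}
By (b) and (c), the circles bound disjoint discs to the left of the line.

By \eqref{eq:line}, the line has $e(\Gamma)\le Cn^{-1/10}\log n$. On $\Gamma_i$ we have $|z-r_j|\ge\frac23|r_i-r_j|$ for all $j\ne i$, so \eqref{eq:circle} gives
\[ \sum_{i\text{ single}}e(\Gamma_i)\le C\big(\mathcal S+(V_J+|J|)n^{-2/5}\big)=o(1). \]
By (d), the exceptional probabilities in Lemma \ref{lem:cluster} sum to $o(1)$ over the close pairs.

Lemmas \ref{lem:bulk}--\ref{lem:cluster} now show that, a.a.s., every contour encloses as many nontrivial eigenvalues as row sums. Hence the discs contain all the nontrivial eigenvalues to the left of the line. The polynomial $\chi$ is real, and each disc is symmetric about $\R$. So an eigenvalue that is alone in its disc is real.
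\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:gap} and \ref{thm:main}]
Let $i_1,\dots,i_k$ index the $k$ smallest row sums. By Lemma \ref{lem:app}, a.a.s. these indices are single, each $r_{i_j}$ is at distance at least $n^{2/5}$ from all other row sums, $v_{i_j}\le K$, and $R_{i_j}=R_{(j)}$. By Proposition \ref{prop:structure}, $\lambda_j$ is the real, simple eigenvalue attached to $i_j$. Lemma \ref{lem:cluster} with $T=\{i_j\}$ then gives $\lambda_j=R_{(j)}+m+o(1)$ a.a.s. Since $|\lambda_j-r_{i_j}|\le n^{1/5}$, the limit law follows from Lemma \ref{lem:app}.

Theorem \ref{thm:gap} is the case $k=1$. Under the logarithmic moment condition, Lemma \ref{lem:local}(1) gives $\beta_n=b_n+o(1/a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
For $T=\{i,j\}$, put $\xi_{ij}:=X_{ij}-m$ and $u_{ij}:=(R_i-R_j)/2$. The eigenvalues of $M_T$ are
\begin{equation}\label{eq:two}
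\frac{R_i+R_j}2+m\pm\sqrt{\delta_T},\qquad\delta_T:=u_{ij}^2+\xi_{ij}\xi_{ji}.
\end{equation}
Let $A\subset(-\infty,1]$ be an interval, and let $x\ge x_0$. Let $N(x,A)$ be the number of close pairs with $\min(r_i,r_j)<E_x$ and $\delta_T\in A$. We first show that
\begin{equation}\label{eq:mean}
\E N(x,A)\to\frac{e^{-x}}{c_*}\,\E\,\operatorname{Leb}\{u:u^2+\xi\xi'\in A\}.
\end{equation}

Condition on the four entries of $X_{TT}$. The remaining parts $Z_i,Z_j$ of the two row sums are independent sums of $n-2$ rates. The set $U:=\{u:u^2+\xi_{ij}\xi_{ji}\in A\}$ is a union of at most two intervals, and it lies in $\{|u|\le1+|\xi_{ij}\xi_{ji}|^{1/2}\}$. The condition $\delta_T\in A$ says that $Z_i-Z_j$ belongs to a fixed translate of $2U$. For large $n$ this implies $|r_i-r_j|\le K$. By Lemma \ref{lem:local}(2), the conditional probability that $T$ is counted is
\[ \big(2\operatorname{Leb}(U)+o(1)\big)\int_{-\infty}^{E_x}\phi_n^2 . \]
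The four entries are nonnegative and $\phi_n$ is nondecreasing. So by Lemma \ref{lem:local}(3), this probability is at most $Cn^{-2}(1+|\xi_{ij}\xi_{ji}|^{1/2})$, uniformly in the four entries. Now \eqref{eq:mean} follows from \eqref{eq:levels} and dominated convergence.

Next we use the Chen--Stein bound \cite{AGG}. Suppose that each indicator in a family is independent of those outside its neighborhood. Then the total variation distance between their sum and a Poisson variable with the same mean is at most $2(\mathfrak b_1+\mathfrak b_2)$. Here $\mathfrak b_1$ is the sum of the products of the means over neighboring indices, and $\mathfrak b_2$ is the sum of the means of the products over distinct neighboring indices.

The indicator of a pair depends only on its two rows, so we declare two pairs to be neighbors if they intersect. Then $\mathfrak b_1\le CK^2/n$ and $\mathfrak b_2\le CK^2n\phi_n(E)+o(1)=o(1)$. Consider the points
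\[ \Big(\alpha_n\Big(\frac{nm-\min(r_i,r_j)}{\sqrt n}-\gamma_n\Big),\ \sqrt{-\delta_T}\Big), \]
where $T$ runs over the close pairs with $\delta_T<0$. The number of them in any finite union of rectangles is asymptotically Poisson, with mean determined by \eqref{eq:mean}. By Kallenberg's criterion \cite[Proposition 3.22]{Res}, they converge on $(x_0,\infty]\times[0,\infty]$ to the Poisson process with intensity $e^{-x}dx\otimes\mu_*$.

It remains to pass from $M_T$ to $L$. For $0<\eta<1$, \eqref{eq:mean} shows that the probability that some close pair has $|\delta_T|\le\eta^2$ is at most $C\eta+o(1)$. Exclude this event, and apply Proposition \ref{prop:structure} and \eqref{eq:two}.

If $\delta_T>\eta^2$, the two eigenvalues attached to $T$ have different real parts. Their disc is symmetric about $\R$, so both are real. If $\delta_T<-\eta^2$, they are complex conjugates, with imaginary parts $\pm\sqrt{-\delta_T}+o(1)$ and real part $r_i+O(K)$. All other eigenvalues to the left of $E$ are real. Letting $\eta\to0$ and then $x_0\to-\infty$ proves the convergence.

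Finally, by Proposition \ref{prop:structure} and \eqref{eq:levels}, for each fixed $x$ there are a.a.s. $n^{1/4+o(1)}$ nontrivial eigenvalues to the left of $E_x$. This gives the claim about the index.
\end{proof}

\section{Proof of Theorem \ref{thm:ER}}\label{sec:ER}

Fix $0<\kappa<\min(\eps/6,1/20)$. For $0\le x\le np$, let
\[ \mathcal I(x):=x\log\frac x{np}+(n-x)\log\frac{n-x}{n-np}. \]
Chernoff's bound gives $\P(r_1\le x)\le e^{-\mathcal I(x)}$. For integers $1\le x\le np$, the inequality of Zubkov and Serov \cite{ZS} gives $\P(r_1\le x)\ge\Phi(-\sqrt{2\mathcal I(x)})$, where $\Phi$ is the standard normal distribution function. We also have
\[ \mathcal I(x)\ge np-x+x\log\frac x{np}\ge\frac{(np-x)^2}{2np},\qquad|\mathcal I'(x)|\le\frac{2(np-x)}x . \]

Since $\mathcal I(0)\ge np\ge\log n$, there is an $E'\in(0,np)$ with $\mathcal I(E')=(1-\kappa)\log n$. Wherever $\mathcal I(x)\le(1-\kappa/2)\log n$, the bounds above give $x\ge c\,np$ and $|\mathcal I'(x)|\le C\sqrt{(\log n)/(np)}$. Hence $\mathcal I$ varies by $O((\log n)^{3/4})$ on $[E'-1,E'+3h]$. It follows that $\P(r_1\le E')$ and $\P(r_1\le E'+3h)$ are both $n^{-1+\kappa+o(1)}$.

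Take $E:=E'+h$. A.a.s., at least $k$ row sums are at most $E'$, $|J|\le n^{2\kappa}$, and the environment is regular at $E$. For $i\in J$ we have $v_i\le r_i/(n-1)\le4\sigma^2$.

Let $\rho_0:=\sigma n^{3\kappa}$. Consider the components of $\bigcup_{i\in J}[r_i-\rho_0,r_i+\rho_0]$ that contain a row sum at most $E'$. Their total length is at most $2\sigma n^{5\kappa}\le h$. As contours, take the circles that have these components as diameters, and the vertical line through the right endpoint of the last component. On all these contours, $\rho\ge\rho_0$ and $\tau_J\le4n^{-4\kappa}$. By \eqref{eq:circle} and \eqref{eq:line}, the sum of $e(\Gamma)$ over them is at most
\[ C(n^{2\kappa}+\log n)(n^{-4\kappa}+n^{-2/5})=o(1). \]
By Lemmas \ref{lem:bulk} and \ref{lem:contour}, a.a.s. each disc contains as many nontrivial eigenvalues as row sums, and there are no others to the left of the line. Thus $|\lambda_j-r_{(j)}|\le2\sigma n^{5\kappa}$ for $j\le k$, where $r_{(j)}$ is the $j$-th smallest row sum.

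It remains to replace $r_{(j)}$ by $R_{(j)}$. These always differ by at most $1$, which is negligible if $p\ge n^{-3\kappa}$. If $p<n^{-3\kappa}$, the expected number of $i$ with $R_i\le E'$ and $X_{ii}=1$ is at most $np\,\P(r_1\le E'+1)=o(1)$. In that case $r_{(j)}=R_{(j)}$ for $j\le k$ a.a.s. \qed

\section{Proof of Theorem \ref{thm:support}}\label{sec:support}

Replace each $X_{ij}$ by $(X_{ij}-m)/(\sigma\sqrt n)$. This replaces $L$ by $(L-nm\Pi)/(\sigma\sqrt n)$, and each $\lambda_j$ by $(\lambda_j-nm)/(\sigma\sqrt n)$. Since $\Sigma=-\Sigma\supset\R$, it suffices to show the following for each $\eta>0$: a.a.s., $F$ has no zero at distance at least $\eta$ from $\Sigma$.

Because the variance is finite, there is a sequence $\eps_n\to0$ such that each row belongs to
\[ T:=\Big\{i:\sum_jY_{ij}^2\le2,\ \max_j|Y_{ij}|\le\eps_n\Big\} \]
with probability tending to one. Also $\E|nv_1-1|\to0$, and $r_1^2$ is uniformly integrable in $n$. So, in probability, the empirical law of the $r_i$ converges to the standard normal law, and
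\[ \frac1n\sum_ir_i^2\to1,\qquad\sum_i\Big|v_i-\frac1n\Big|\to0,\qquad V_{T^c}\to0 . \]
By passing to subsequences, we may work under $\P_*$ with a deterministic sequence of environments for which these limits hold. Then, locally uniformly on $\C\setminus\R$,
\[ \tau(z)\to\int\frac{\phi(t)\,dt}{|z-t|^2},\qquad\frac{s(z)}n\to\int\frac{\phi(t)\,dt}{z-t}\ne0 . \]

\subsection{Large $|z|$}
Let $O_A:=\{|z|\ge A,\ |\Im z|\ge\eta/2\}$, with $A$ large. For $z\in O_A$, we split each sum according to whether $|r_i|\le|z|/2$. This gives
\[ \Big|\frac{zs(z)}n-1\Big|\le\frac1n\sum_i\frac{|r_i|}{|z-r_i|}\le\frac C{|z|},\qquad\nu^2\le\frac{Cn}{|z|^2},\qquad\tau\le\frac C{A^2}+C\sum_{|r_i|>A/2}v_i . \]
For large $A$ and $n$, we thus have $\tau\le1/2$ and $\nu^2/|s|^2\le1$ on $O_A$. Theorem \ref{thm:key} with the empty set gives $\E_*|F-1|^2\le C\tau$ there. Apply \eqref{eq:mv} on discs of radius $|\Im z|/2$ to obtain
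\[ \E_*\sup_{|z|\ge2A,\ |\Im z|\ge\eta}|F-1|^2\le C\sum_iv_i\int_{O_A}\frac{dA(z)}{|\Im z|^2\,|z-r_i|^2}. \]
As a function of $r_i$, the integral is bounded, and it tends to zero locally uniformly as $A\to\infty$. So the right side tends to zero when $n\to\infty$ and then $A\to\infty$. It remains to exclude zeros from a fixed compact set $\mathcal K\subset\C\setminus\Sigma$.

\subsection{Compact sets}
Choose a bounded neighborhood $O$ of $\mathcal K$ with closure in $\C\setminus\Sigma$. Choose $\omega>1$ such that $\tau\le\omega^{-4}$ on $O$ for large $n$. On $O$ we have $\tau_{T^c}\to0$ and $\nu^2/|s|^2=O(1/n)$. By \eqref{eq:key} and \eqref{eq:mv}, $\sup_{\mathcal K}|F-f_T|\to0$ in probability. It therefore suffices to bound $|f_T|$ from below.

Let $\tilde Y$ be $Y$ with the rows outside $T$ set to zero. We claim that for each fixed $k$, uniformly on $O$,
\begin{equation}\label{eq:trace}
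\E_*|\tr(W\tilde Y)^k|^2\le(k+1)\tau^k+o(1).
\end{equation}
Expand the left side as a sum over pairs of closed walks of length $k$. Suppose that the walks use $b$ distinct entries of row $i$. The expectation of the corresponding monomial is a sum over $b$ distinct columns, divided by $n(n-1)\cdots(n-b+1)$. By inclusion--exclusion, that sum is a fixed polynomial in the power sums $\sum_j\tilde Y_{ij}^l$. The power sum with $l=1$ vanishes, and for $l\ge2$ it is at most $2\eps_n^{l-2}$ in absolute value. So the expectation is $O_k(n^{-b})$.

The $w_i$ are bounded on $O$. Hence each shape of a pair of walks with $\mathsf v$ vertices and $\mathsf e$ distinct directed edges contributes $O_k(n^{\mathsf v-\mathsf e})$. Every vertex has an outgoing edge, so only the shapes with $\mathsf e=\mathsf v$ matter. In such a shape each walk runs around a simple cycle, and the two cycles are equal or disjoint. By the bounds on the power sums, the contribution is $o(1)$ unless every edge is used exactly twice. Two cases remain. Either both walks run once around the same cycle, which contributes at most $k\tau^k$. Or they run twice around disjoint cycles, which contributes at most $\tau^k$. This proves \eqref{eq:trace}.

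For an integer $M$, define
\[ f(z,u):=\det(I+uW\tilde Y),\qquad G_M(z,u):=\sum_{k=1}^M\frac{(-1)^{k+1}u^k}k\tr(W\tilde Y)^k . \]
Note that $f(z,1)=f_T(z)$. By \eqref{eq:sym}, the coefficient of $u^k$ in $f$ has second moment at most $\omega^{-4k}$ on $O$. Together with \eqref{eq:mv} and \eqref{eq:trace}, this gives
\[ \limsup_{n\to\infty}\ \E_*\sup_{z\in\mathcal K,\ |u|\le\omega}\big(|f|+|G_M|\big)\le C_0, \]
where $C_0$ does not depend on $M$.

So for any $A>0$, the supremum is at most $A$ with probability at least $1-C_0/A-o(1)$. The function $f-e^{G_M}$ vanishes to order $M+1$ at $u=0$. On this event, the Schwarz lemma gives
\[ |f_T(z)-e^{G_M(z,1)}|\le(A+e^A)\,\omega^{-M-1},\qquad z\in\mathcal K . \]
Choosing $M$ large in terms of $A$ yields $|f_T|\ge e^{-A}/2$ on $\mathcal K$. As $A$ is arbitrary, this proves the first assertion of the theorem.

The integral in \eqref{eq:Sigma} decreases in $|\Im z|$. For fixed $\Im z$ it is largest at $\Re z=0$, because it is a convolution of two symmetric unimodal functions. Thus $\max_\Sigma|\Im z|=y_*$, which gives the upper bound in the second assertion. The lower bound holds because the empirical eigenvalue distribution converges to a measure with support $\Sigma$ \cite{BCC}. \qed

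\appendix

\section{Limiting law for the smallest row sums}\label{app}

\begin{lemma}\label{lem:app}
Let $X$ have standard rates with $\sigma=1$, and fix $k\ge1$. Let $i_1,i_2,\dots$ list the rows in increasing order of $r_i$. Then the variables $a_n\big((nm-r_{i_j})/\sqrt n-\beta_n\big)$, $j\le k$, converge jointly in distribution to the $k$ largest points of $\mathcal P$. Moreover, a.a.s., for all $j\le k$,
\[ r_{i_{j+1}}-r_{i_j}\ge n^{2/5},\qquad v_{i_j}\le\log\log n,\qquad R_{i_j}=R_{(j)}. \]
\end{lemma}

\begin{proof}
Let $t_x:=nm-\sqrt n(\beta_n+x/a_n)$. By Lemma \ref{lem:local} and the definition of $\beta_n$,
\[ n\P(r_1\le t_x)=(1+o(1))\,n\int_{-\infty}^{t_x}\phi_n=(1+o(1))\frac{n\,e^{-\Lambda_n(\beta_n+x/a_n)}}{\sqrt{2\pi}\,a_n}\to e^{-x}. \]
The same limit holds with $R_1$ in place of $r_1$. The rows are independent, so the rescaled row sums converge to $\mathcal P$ \cite[Proposition 3.21]{Res}. The points of $\mathcal P$ are distinct and $\sqrt n/a_n\gg n^{2/5}$, which gives the bound on the spacings.

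For $x$ very negative, $r_{i_{k+1}}\le t_x$ with probability close to one. By Lemma \ref{lem:local}(3), $\E\sum_iv_i\one_{\{r_i\le t_x\}}=O_x(1)$, which gives the bound on $v_{i_j}$.

Finally, $R_i$ is independent of $X_{ii}$. So the expected number of rows with $R_i\le t_x$ and $X_{ii}>n^{1/5}$ tends to zero. Thus a.a.s. $r_i-n^{1/5}\le R_i\le r_i$ whenever $R_i\le t_x$. Together with the bound on the spacings, this shows that $R_{i_j}=R_{(j)}$.
\end{proof}

\end{document}
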